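\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theoremAlphabet}{Theorem}
\renewcommand{\thetheoremAlphabet}{\Alph{theoremAlphabet}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACI}{\mathrm{AC}_{\mathrm{inv}}}
\newcommand{\ACG}{\mathfrak{AC}}
\newcommand{\Sq}{\mathtt{Sq}^\infty}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\MCG}{\mathrm{MCG}^*}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\gp}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
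\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Rigidity at infinity of Teichm\"uller space]
{The Gromov product as a maximal intersection number:
A short proof of the rigidity at infinity of Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyachi proved that the invertible asymptotically conservative mappings of
Teichm\"uller space, taken up to closeness at infinity, form the automorphism
group of the complex of curves. We give a short proof. We express the Gromov
product through the maximum of the ordinary intersection number on two compact
sets of measured foliations, and these sets decrease along Teichm\"uller rays.
No theory of the Gardiner--Masur boundary is needed. Combined with a theorem of
Shackleton, the proof also shows that invertibility is automatic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
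In a metric space $(M,d)$ with base point $x_0$, the \emph{Gromov products} of
two points, and of two sequences $\bx=\{x_n\}$ and $\by=\{y_n\}$, are
\[
\gp{x}{y}_{x_0}=\tfrac12\bigl(d(x_0,x)+d(x_0,y)-d(x,y)\bigr),
\qquad
\gp{\bx}{\by}_{x_0}=\liminf_{n,m\to\infty}\gp{x_n}{y_m}_{x_0}.
\]
We usually drop the subscript. The sets
\[
\Sq(M)=\{\bx\mid \gp{\bx}{\bx}=\infty\},\qquad
\Vis(\bx)=\{\by\in\Sq(M)\mid \gp{\bx}{\by}=\infty\}
\]
do not depend on $x_0$. In a Gromov hyperbolic space, $\gp{\bx}{\by}=\infty$ is
the equivalence relation which defines the boundary. In Teichm\"uller space this
relation fails to be transitive. Miyachi \cite{Mi} discovered that it encodes
the complex of curves, and that the mappings preserving it are rigid. The
purpose of this paper is to derive his theorem directly from classical facts.

\subsection{Definitions}
We use the terminology of \cite{Mi}. A mapping $\omega\colon M\to M'$, not
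necessarily continuous, is \emph{asymptotically conservative} if
\[
\bz\in\Vis(\bx)\iff\omega(\bz)\in\Vis(\omega(\bx))
\]
for all unbounded sequences $\bx,\bz$ in $M$. Such a mapping sends $\Sq(M)$ into
$\Sq(M')$ (take $\bz=\bx$), and
\begin{equation}\label{eq:AC}
\gp{\bx}{\bz}=\infty\iff\gp{\omega(\bx)}{\omega(\bz)}=\infty
\qquad(\bx,\bz\in\Sq(M)).
\end{equation}
Mappings $\omega_1,\omega_2$ are \emph{close at infinity} if
$\Vis(\bx^1)=\Vis(\bx^2)$ implies
$\Vis(\omega_1(\bx^1))=\Vis(\omega_2(\bx^2))$ for $\bx^1,\bx^2\in\Sq(M)$.
Write $\AC(M)$ for the set of asymptotically conservative self-mappings of $M$.
We call $\omega\in\AC(M)$ \emph{invertible} if, for some $\omega'\in\AC(M)$,
both $\omega\circ\omega'$ and $\omega'\circ\omega$ are close at infinity to the
identity. The invertible elements form the set $\ACI(M)$.

\subsection{Results}
Let $S$ be a compact connected orientable surface of genus $g$ with $n$ boundary
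components. We always assume that $\cx(S)=3g-3+n\ge2$. Let $\T=\T(S)$ be the
Teichm\"uller space of analytically finite conformal structures on the interior
of $S$, with the Teichm\"uller distance $d$. Let $\X(S)$ be the complex of
curves and $\MCG(S)$ the extended mapping class group. Our main goal is the
following theorem of Miyachi \cite[\S1.3]{Mi}.

\begin{theoremAlphabet}[Rigidity]\label{thm:A}
The set $\ACI(\T)$ is a monoid under composition, and there is a monoid
epimorphism $\Xi\colon\ACI(\T)\to\Aut(\X(S))$ such that
$\Xi(\omega_1)=\Xi(\omega_2)$ if and only if $\omega_1$ and $\omega_2$ are close
at infinity. The quotient $\ACG(\T)$ of $\ACI(\T)$ by closeness at infinity is a
group, and we have a commutative diagram
\[
\xymatrix{
\MCG(S)\ar[r]&\Isom(\T)\ar[r]\ar[dr]_{\cong}&\ACI(\T)\ar[d]\ar[dr]^{\Xi}&\\
&&\ACG(\T)\ar[r]_-{\cong}&\Aut(\X(S))
}
\]
in which the composition $\MCG(S)\to\Aut(\X(S))$ is the usual action.
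\end{theoremAlphabet}

\subsubsection*{Divergence of the Gromov product}
A point $x\ne x_0$ of $\T$ lies on the Teichm\"uller ray from $x_0$ of a unique
measured foliation $F_x$ of unit extremal length on $x_0$. When
$d(x_0,x_n)\to\infty$, let $\Lambda(\bx)$ be the non-empty set of accumulation
points of $\{F_{x_n}\}$. The proof of Theorem \ref{thm:A} rests on the following
criterion.

\begin{theoremAlphabet}[Criterion for divergence]\label{thm:B}
Suppose that $d(x_0,x_n)\to\infty$ and $d(x_0,y_n)\to\infty$. Then
$\gp{\bx}{\by}=\infty$ if and only if $i(F,G)=0$ for all $F\in\Lambda(\bx)$ and
$G\in\Lambda(\by)$.
\end{theoremAlphabet}

\subsubsection*{Mappings without a quasi-inverse}
Our construction of $\Xi(\omega)$ makes no use of a quasi-inverse of $\omega$.
With Shackleton's theorem on embeddings of complexes of curves \cite{Sh}, which
is not needed for Theorem \ref{thm:A}, this gives a little more.

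\begin{theoremAlphabet}[Automatic invertibility]\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every $\omega\in\AC(\T)$ is invertible, and hence is close at infinity to
a unique isometry.
\item If $K>0$, and $\omega\colon\T\to\T$ satisfies
$|d(\omega(x),\omega(y))-Kd(x,y)|\le D$ for some $D$ and all $x,y\in\T$, then
$K=1$.
\end{enumerate}
\end{theoremAlphabet}

Part (2) was proved in \cite{Mi} for invertible $\omega$.

\subsubsection*{Relation to earlier work}
Theorem \ref{thm:B} is a reformulation of the structure theorem for null sets in
\cite[\S7]{Mi}, and our contribution is its proof. The original proof uses the
extension of the intersection number to the Gardiner--Masur cone \cite{MiU},
vanishing subsurfaces, an extremal length estimate for filling systems, and
limits of flat metrics as geodesic currents. Another way to control null sets is
to compare a horofunction with a Busemann function
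(\cite{Az}, \cite[\S5]{LST}) and apply Walsh's asymptotic formula for extremal
length \cite{Wa}, which is itself a substantial theorem. We use none of these.
The only estimate we need on a Riemann surface is the classical one that a curve
missing the vertical foliation keeps bounded extremal length along the ray. We
prove it in Lemma \ref{lem:bounded}, by the argument of Ivanov \cite{Iv2} which
is also recalled in \cite[\S7.1]{Mi}. Monotonicity of normalized extremal length
along rays is used in \cite{Mi}, and duality for extremal length is a main tool
in \cite{Wa}; the sets $\K_x$ of \S\ref{subsec:K} combine the two.

The plan of passing from geometry at infinity to $\X(S)$ goes back to Ivanov's
proof \cite{Iv2} of Royden's theorem. In \cite{Mi}, curves are recognized by the
heights of adherence towers in a reduced boundary. We recognize them with one
pants decomposition and its dual curves. The diagonal argument in Proposition
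\ref{prop:close} comes from \cite[\S9.4]{Mi}, but we apply it to a whole
foliation at once, so that no supports or normal forms have to be compared. The
deduction of (2) from (1) in Theorem \ref{thm:C} follows \cite[\S9.5]{Mi}. Like
\cite{Mi}, we quote the theorem of Ivanov, Korkmaz and Luo for the surjectivity
of $\Xi$. Royden's theorem is not assumed; as in \cite{Iv2,MiU}, it comes out of
the argument.

\subsection{Plan of this paper}
Section \ref{sec:teich} lists the classical facts that we use. Theorem
\ref{thm:B} is proved in \S\ref{sec:null}, and Theorems \ref{thm:A} and
\ref{thm:C} in \S\ref{sec:rigid}.

\section{Teichm\"uller theory}\label{sec:teich}

\subsection{Measured foliations}
A \emph{curve} is an isotopy class of non-trivial, non-peripheral simple closed
curves. Weighted curves are dense in the space $\MF$ of measured foliations
(which includes $0$), and the intersection number $i$ is continuous on
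$\MF\times\MF$. The \emph{null set} of $F\in\MF$ is
\[
\N(F)=\{H\in\MF\mid i(F,H)=0\}.
\]
Fix a complete hyperbolic metric of finite area on the interior of $S$, and
realize curves as geodesics and elements of $\MF$ as measured geodesic
laminations. Two laminations \emph{cross} if they meet transversely. The
following facts are standard (cf.\ \cite{CB,FLP}).
\begin{itemize}
\item[(L1)] The support of $F\in\MF$ is a finite disjoint union of minimal
laminations, the \emph{components} of $F$. Two minimal laminations are equal,
are disjoint, or cross. We have $i(F,G)=0$ if and only if no component of $F$
crosses a component of $G$.
\item[(L2)] For a minimal lamination $\lambda$, put $Y(\lambda)=\lambda$ if
$\lambda$ is a curve. Otherwise let $Y(\lambda)\supset\lambda$ be the open
subsurface filled by $\lambda$; it is a complementary region of a possibly empty
family of disjoint curves. Every transverse measure on $\lambda$ is a limit of
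weighted curves contained in $Y(\lambda)$. If $\lambda$ and $\mu$ are disjoint,
so are $Y(\lambda)$ and $Y(\mu)$.
\item[(L3)] Any $k=\cx(S)$ disjoint curves $\alpha_1,\dots,\alpha_k$ form a
pants decomposition. A minimal lamination crossing none of them is one of them.
There are \emph{dual curves} $\beta_1,\dots,\beta_k$ such that $\beta_j$ crosses
$\alpha_l$ exactly when $j=l$.
\end{itemize}

\begin{lemma}[Testing on curves]\label{lem:test}
Let $F,A\in\MF$, and suppose that $i(A,\gamma)=0$ for every curve
$\gamma\in\N(F)$.
\begin{enumerate}
\item If $i(A,F)=0$, then $\N(F)\subset\N(A)$.
\item If $F$ is a curve, then $A$ is a multiple of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat $H\in\N(F)$ with a single component $\lambda$. If
$\lambda$ is a component of $F$, then $A$ does not cross it. If not, $\lambda$
is disjoint from $F$. By (L2), $H$ is then a limit of weighted curves in
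$\N(F)$, and so $i(A,H)=0$.

(2) Extend $F=\alpha_1$ to a pants decomposition. Since $A$ crosses no
$\alpha_j$, its components are among the $\alpha_j$. Since it does not cross
$\beta_j$ for $j\ge2$, only $\alpha_1$ can occur.
\end{proof}

In particular, a curve is determined by the curves in its null set.

\subsection{Extremal length}
Put $|x|=d(x_0,x)$ and $\|F\|_x=\mathrm{Ext}_x(F)^{1/2}$. The function $\|F\|_x$
is continuous on $\T\times\MF$, homogeneous of degree one in $F$, and positive
for $F\neq0$. Hence the balls $\{\|F\|_x\le r\}$ and the sphere
$\MF_1=\{\|F\|_{x_0}=1\}$ are compact. We use Kerckhoff's formula \cite{Ke} and
the sharp form of Minsky's inequality \cite{GM}:
\begin{align}
e^{d(x,y)}&=\max\{\|A\|_y\mid \|A\|_x\le1\},\label{eq:Ker}\\
\|A\|_y&=\max\{i(A,B)\mid\|B\|_y\le1\}.\label{eq:Min}
\end{align}
In particular, $\|A\|_y\le e^{d(x,y)}\|A\|_x$ and $i(A,B)\le\|A\|_y\|B\|_y$.

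\subsection{Teichm\"uller rays}
Let $X$ be the Riemann surface underlying $x_0$. Each $F\in\MF_1$ is the
vertical foliation $|du|$ of a unique integrable holomorphic quadratic
differential $q_F$ on $X$, where $u+\sqrt{-1}\,v$ is a natural coordinate
\cite{HM}. The coordinates $e^{2t}u+\sqrt{-1}\,v$ define a point $R_F(t)\in\T$.
The path $R_F$ is a unit speed geodesic ray, and
\begin{equation}\label{eq:ray}
\|F\|_{R_F(t)}=e^{-t}.
\end{equation}
By Teichm\"uller's theorem, $(F,t)\mapsto R_F(t)$ is a homeomorphism from
$\MF_1\times(0,\infty)$ onto $\T-\{x_0\}$. Thus $x=R_{F_x}(|x|)$.

We write $\bx\to F$ when $|x_n|\to\infty$ and $F_{x_n}\to F$. For a curve
$\alpha$, we put $\hat\alpha=\alpha/\|\alpha\|_{x_0}$ and write $\bx\to\alpha$
for $\bx\to\hat\alpha$.

\section{Null sets and the Gromov product}\label{sec:null}

\subsection{The Gromov product as a maximum}\label{subsec:K}
For $x\in\T$, consider the compact set
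\[
\K_x=\{A\in\MF\mid \|A\|_x\le e^{-|x|}\}.
\]
It contains $F_x$ by \eqref{eq:ray}.

\begin{lemma}[Basic properties]\label{lem:K}
If $y$ lies on the geodesic segment from $x_0$ to $x$, then
$\K_x\subset\K_y$. In particular, $\K_x\subset\K_{x_0}$. For arbitrary
$x,y\in\T$,
\begin{equation}\label{eq:max}
e^{-2\gp{x}{y}}=\max\{i(A,B)\mid A\in\K_x,\ B\in\K_y\}.
\end{equation}
\end{lemma}

\begin{proof}
For $y$ on the segment and $A\in\K_x$, we have
$\|A\|_y\le e^{d(x,y)-|x|}=e^{-|y|}$. By \eqref{eq:Min} and then \eqref{eq:Ker},
the right-hand side of \eqref{eq:max} equals
$e^{-|y|}\max_{A\in\K_x}\|A\|_y=e^{d(x,y)-|x|-|y|}$.
\end{proof}

\subsection{Null sets of limits}

\begin{lemma}[Vertical curves]\label{lem:bounded}
If $F\in\MF_1$ and $\gamma$ is a curve in $\N(F)$, then $\|\gamma\|_{R_F(t)}$ is
bounded for $t\ge0$.
\end{lemma}

\begin{proof}
Fill in the punctures of $X$ and count them as singular points of $q_F$. Let
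$\gamma^*$ be a geodesic representative of $\gamma$ for the flat metric $|q_F|$
on this closed surface. It is a uniform limit of simple representatives of
$\gamma$ in $X$, and $\int_{\gamma^*}|du|=i(F,\gamma)=0$. So it is a closed
vertical leaf or a chain of vertical saddle connections. At each singular point
on $\gamma^*$, add a short half-open initial segment of each remaining vertical
prong, and call the resulting vertical graph $\Gamma$.

For small $\epsilon>0$, the half-open horizontal segments of length $\epsilon$
issuing from $\Gamma$ meet only at their initial points, and they sweep out a
neighborhood $U$ of $\gamma^*$. Shrink each of them toward $\Gamma$ by the
factor $e^{-2t}$. In natural coordinates with $u=0$ on $\Gamma$, this is the map
$(u,v)\mapsto(e^{-2t}u,v)$. It is therefore a conformal embedding of $U\cap X$
into the surface $R_F(t)$, isotopic to the inclusion. Fix an annulus
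$W\subset U\cap X$ with core $\gamma$. Its image is an annulus in $R_F(t)$ with
the same core and modulus, so $\|\gamma\|_{R_F(t)}^2\le1/\mathrm{Mod}(W)$ for
all $t\ge0$.
\end{proof}

\begin{proposition}[Null sets of limits]\label{prop:key}
Suppose that $\bx\to F$, $A_n\in\K_{x_n}$ and $A_n\to A$. Then
$\N(F)\subset\N(A)$.
\end{proposition}

\begin{proof}
Fix $t>0$ and put $y_n=R_{F_{x_n}}(t)$. Once $|x_n|\ge t$, Lemma \ref{lem:K}
gives $\|A_n\|_{y_n}\le e^{-t}$. Since $y_n\to R_F(t)$, we get
$\|A\|_{R_F(t)}\le e^{-t}$. Hence
\[
i(A,H)\le e^{-t}\|H\|_{R_F(t)}\qquad(H\in\MF,\ t>0).
\]
As $t\to\infty$, the right-hand side tends to $0$ for $H=F$ by \eqref{eq:ray},
and for every curve $H\in\N(F)$ by Lemma \ref{lem:bounded}. Now apply Lemma
\ref{lem:test}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By \eqref{eq:max}, $i(F_{x_n},F_{y_m})\le e^{-2\gp{x_n}{y_m}}$. This proves the
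``only if'' part.

Suppose that $\gp{\bx}{\by}<\infty$. After passing to subsequences of $\bx$ and
of $\by$, we may assume that $\gp{x_n}{y_n}$ is bounded, $\bx\to F$ and
$\by\to G$. Take $A_n\in\K_{x_n}$ and $B_n\in\K_{y_n}$ attaining the maximum in
\eqref{eq:max}. As $\K_{x_0}$ is compact, we may also assume that $A_n\to A$ and
$B_n\to B$. Then $i(A,B)>0$. If $i(F,G)=0$, Proposition \ref{prop:key} gives
first $G\in\N(F)\subset\N(A)$, and then $A\in\N(G)\subset\N(B)$, a
contradiction. Hence $i(F,G)>0$. \qed

\medskip
Since $i(F,F)=0$, it follows that $\bx\in\Sq(\T)$ whenever $\bx\to F$.

\subsection{Sequences converging to curves}
Let $f_*$ denote the isometry of $\T$ induced by $f\in\MCG(S)$. It satisfies
$\|f(A)\|_{f_*(x)}=\|A\|_x$.

\begin{lemma}[Convergence to a curve]\label{lem:curve}
Let $\alpha,\beta$ be curves.
\begin{enumerate}
\item The condition $\bx\to\alpha$ does not depend on the base point, and it
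implies $f_*(\bx)\to f(\alpha)$ for every $f\in\MCG(S)$.
\item If $\bx\to\alpha$ and $\by\to\beta$, then for every $p\in\T$,
\begin{equation}\label{eq:curves}
e^{-2\gp{\bx}{\by}_p}=\frac{i(\alpha,\beta)}{\|\alpha\|_p\|\beta\|_p}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|x_n|\to\infty$. We claim that $\bx\to\alpha$ is equivalent to the
following condition.
\begin{itemize}
\item[$(*)$] Whenever $\|A_n\|_{x_n}=O(e^{-|x_n|})$, every accumulation point of
$\{A_n\}$ is a multiple of $\alpha$.
\end{itemize}
If $\bx\to\alpha$, rescale $\{A_n\}$ by a constant so that $A_n\in\K_{x_n}$.
Then $(*)$ follows from Proposition \ref{prop:key} and Lemma \ref{lem:test}(2).
For the converse, take $A_n=F_{x_n}$. Changing the base point, or applying
$f_*$, alters $|x_n|$ by a bounded amount, so (1) follows from the claim.

(2) By (1) we may take $p=x_0$. The limits of points of $\K_{x_n}$ along
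subsequences lie in $\K_{x_0}$, so by $(*)$ they have the form $c\hat\alpha$
with $0\le c\le1$. Moreover, $F_{x_n}\to\hat\alpha$. The same holds for $\by$
and $\beta$. Thus the maximum in \eqref{eq:max} for $x_n,y_m$ tends to
$i(\hat\alpha,\hat\beta)$.
\end{proof}

\section{Rigidity of asymptotically conservative mappings}\label{sec:rigid}

\subsection{Induced embedding}

\begin{proposition}[Induced embedding]\label{prop:h}
Let $\cx(S)=\cx(S')=k\ge2$, and let $\omega\colon\T(S)\to\T(S')$ be
asymptotically conservative. There is a unique injective simplicial map
$h_\omega\colon\X(S)\to\X(S')$ such that, for every curve $\alpha$,
\[
\bx\to\alpha\quad\text{implies}\quad\omega(\bx)\to h_\omega(\alpha).
\]
\end{proposition}

\begin{proof}
Let $\bx\to\alpha$. Extend $\alpha=\alpha_1$ to a pants decomposition
$\alpha_1,\dots,\alpha_k$ with dual curves $\beta_1,\dots,\beta_k$. Take
sequences $\bx^j\to\alpha_j$ and $\by^j\to\beta_j$, with $\bx^1=\bx$. Let $L_j$
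be the set of all components of elements of $\Lambda(\omega(\bx^j))$, and define
$M_j$ in the same way from $\omega(\by^j)$. By Theorem \ref{thm:B} and
\eqref{eq:AC},
\begin{itemize}
\item no two members of $L_1\cup\dots\cup L_k$ cross;
\item some member of $M_j$ crosses some member of $L_l$ if and only if $j=l$.
\end{itemize}
Choose $\lambda_j\in L_j$ and $\mu_j\in M_j$ which cross. Then
$\lambda_j\notin L_l$ for $l\ne j$. So the $\lambda_j$ are distinct, hence
disjoint, and the sets $Y(\lambda_j)$ are disjoint by (L2). Choosing a curve
$\gamma_j\subset Y(\lambda_j)$ for each $j$, we obtain a pants decomposition of
$S'$.

Suppose that some $\lambda_j$ is not a curve. Since $k\ge2$, the open set
$Y(\lambda_j)$ is not the whole surface, so it has a boundary curve $\delta$.
This curve crosses no $\gamma_l$, and hence $\delta=\gamma_l$ for some $l\ne j$.
The set $Y(\lambda_l)$ contains $\delta$ and misses $Y(\lambda_j)$, so it is not
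open. Thus $\lambda_l=\delta$. Now $\mu_l$ crosses $\delta$, so it differs from
$\lambda_j$ and meets $Y(\lambda_j)$. By (L1) and (L2), $\mu_l$ crosses
$\lambda_j$, which is impossible as $l\ne j$.

Therefore $\lambda_1,\dots,\lambda_k$ is a pants decomposition. By (L3), every
member of $L_1$ is some $\lambda_j$, and so $L_1=\{\lambda_1\}$. This means that
$\omega(\bx)\to\lambda_1$. Interlacing two sequences converging to $\alpha$
shows that the curve $h_\omega(\alpha)=\lambda_1$ depends only on $\alpha$.

By Theorem \ref{thm:B} and \eqref{eq:AC} again, $i(\alpha,\beta)=0$ if and only
if $i(h_\omega(\alpha),h_\omega(\beta))=0$. Hence $h_\omega$ is simplicial, and
it is injective by Lemma \ref{lem:test}(2).
\end{proof}

The defining property of $h_\omega$ and Lemma \ref{lem:curve}(1) give
\begin{equation}\label{eq:functor}
h_{\omega_1\circ\omega_2}=h_{\omega_1}\circ h_{\omega_2},\qquad
h_{\mathrm{id}}=\mathrm{id},\qquad
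h_{f_*}(\alpha)=f(\alpha)\quad(f\in\MCG(S)).
\end{equation}

\subsection{Closeness at infinity}

\begin{proposition}[Criterion for closeness]\label{prop:close}
Let $\omega_1,\omega_2\in\AC(\T)$.
\begin{enumerate}
\item If $\omega_1$ and $\omega_2$ are close at infinity, then
$h_{\omega_1}=h_{\omega_2}$.
\item If $h_{\omega_1}=h_{\omega_2}$ and this map is surjective, then $\omega_1$
and $\omega_2$ are close at infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\bx\to\alpha$. Since $\Vis(\omega_1(\bx))=\Vis(\omega_2(\bx))$, Theorem
\ref{thm:B} shows that $h_{\omega_1}(\alpha)$ and $h_{\omega_2}(\alpha)$ have
the same null set. Hence they are equal.

(2) Write $h=h_{\omega_1}=h_{\omega_2}$, and fix a metric on $\MF_1$. Given
$G\in\MF_1$, choose curves $\beta_n=h(\alpha_n)$ with $\hat\beta_n\to G$. By
Proposition \ref{prop:h}, we can take $z_n$ so far along the ray
$R_{\hat\alpha_n}$ that $|z_n|\ge n$ and, for both $j=1,2$, we have
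$|\omega_j(z_n)|\ge n$ and $F_{\omega_j(z_n)}$ is within $1/n$ of $\hat\beta_n$.
Pass to a subsequence along which $\hat\alpha_n$ converges. Then
\[
\bz\in\Sq(\T),\qquad\omega_1(\bz)\to G,\qquad\omega_2(\bz)\to G.
\]
Now let $\bx^1,\bx^2\in\Sq(\T)$ satisfy $\Vis(\bx^1)=\Vis(\bx^2)$. By Theorem
\ref{thm:B} and \eqref{eq:AC},
\[
\Lambda(\omega_j(\bx^j))\subset\N(G)
\iff\gp{\omega_j(\bx^j)}{\omega_j(\bz)}=\infty
\iff\bz\in\Vis(\bx^j).
\]
The last condition does not depend on $j$. So neither does the first, for any
$G\in\MF_1$. Theorem \ref{thm:B} now gives
$\Vis(\omega_1(\bx^1))=\Vis(\omega_2(\bx^2))$.
\end{proof}

\subsection{Isometries}
We quote two results. If $\cx(S)\ge2$ and $S$ is not a torus with two holes,
every automorphism of $\X(S)$ is induced by an element of $\MCG(S)$
(Ivanov \cite{Iv1}, Korkmaz \cite{Ko}, Luo \cite{Lu}). The Teichm\"uller spaces
of the torus with two holes and the sphere with five holes are isometric
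(cf.\ \cite{EK}). We also recall that the Dehn twist $T_\alpha$ satisfies
\begin{equation}\label{eq:twist}
i(T_\alpha^n(\beta),\alpha)=i(\alpha,\beta),\qquad
i(T_\alpha^n(\beta),\beta)=|n|\,i(\alpha,\beta)^2.
\end{equation}

\begin{proposition}[Isometries]\label{prop:isom}
The map $\xi\mapsto h_\xi$ is an isomorphism from $\Isom(\T)$ onto
$\Aut(\X(S))$.
\end{proposition}

\begin{proof}
By \eqref{eq:functor}, it is a homomorphism into $\Aut(\X(S))$, and it is onto
when $S$ is not a torus with two holes. In the remaining case, take an isometry
$\varphi$ from $\T(S)$ onto $\T(S')$, where $S'$ is a sphere with five holes.
Then $h_\varphi$ is an isomorphism with inverse $h_{\varphi^{-1}}$, and
conjugation by $\varphi$ and $h_\varphi$ carries surjectivity from $S'$ to $S$.

Suppose that $h_\xi=\mathrm{id}$. Fix $p\in\T$ and put
$\rho(\alpha)=\|\alpha\|_{\xi(p)}/\|\alpha\|_p$. If $\bx\to\alpha$ and
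$\by\to\beta$, then $\xi(\bx)\to\alpha$, $\xi(\by)\to\beta$ and
$\gp{\xi(\bx)}{\xi(\by)}_{\xi(p)}=\gp{\bx}{\by}_p$. By \eqref{eq:curves},
$\rho(\alpha)\rho(\beta)=1$ whenever $\alpha$ and $\beta$ cross. Every curve
$\alpha$ belongs to a triple $\alpha,\beta,T_\alpha(\beta)$ of pairwise crossing
curves, so $\rho\equiv1$. By \eqref{eq:Ker} and the density of weighted curves,
$\xi(p)=p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:proofA}
An unbounded sequence in $\T$ has a subsequence converging to some $F\in\MF_1$,
and this subsequence lies in $\Sq(\T)$. So elements of $\AC(\T)$ send unbounded
sequences to unbounded sequences. It follows from the definition that $\AC(\T)$
is a monoid. We claim that
\begin{equation}\label{eq:inv}
\ACI(\T)=\{\omega\in\AC(\T)\mid h_\omega\in\Aut(\X(S))\}.
\end{equation}
If $\omega$ is invertible, with $\omega'$ as in the definition, then
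$h_{\omega'}$ is inverse to $h_\omega$ by \eqref{eq:functor} and Proposition
\ref{prop:close}(1). Conversely, if $h_\omega$ is an automorphism, then
$h_\omega=h_\xi$ for an isometry $\xi$ by Proposition \ref{prop:isom}. Both
$\xi^{-1}\circ\omega$ and $\omega\circ\xi^{-1}$ are then close at infinity to
the identity by Proposition \ref{prop:close}(2).

By \eqref{eq:functor} and \eqref{eq:inv}, $\ACI(\T)$ is a monoid, and
$\Xi(\omega)=h_\omega$ defines a homomorphism to $\Aut(\X(S))$ which induces the
usual action of $\MCG(S)$. By Proposition \ref{prop:close}, two elements have
the same image exactly when they are close at infinity. By Proposition
\ref{prop:isom}, $\Xi$ maps $\Isom(\T)$ isomorphically onto $\Aut(\X(S))$. Hence
$\Xi$ is onto, and both maps $\Isom(\T)\to\ACG(\T)\to\Aut(\X(S))$ are
isomorphisms. \qed

\begin{remark}
In \cite{Mi}, $\Xi(\omega)$ is characterized as in Proposition \ref{prop:h}, but
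with Gardiner--Masur convergence to $\alpha$. This means that, for some $c_n>0$,
$c_n\|\gamma\|_{x_n}\to i(\alpha,\gamma)$ for all curves $\gamma$. The two kinds
of convergence agree, so our $\Xi$ is the same homomorphism. Indeed, if
$\bx\to\alpha$, then
$e^{-|x_n|}\|\gamma\|_{x_n}=\max_{A\in\K_{x_n}}i(A,\gamma)\to
i(\hat\alpha,\gamma)$, as in Lemma \ref{lem:curve}(2). Conversely, assume
Gardiner--Masur convergence and fix a curve $\beta$ crossing $\alpha$. For each
curve $\gamma\in\N(\alpha)$ we have $\|\gamma\|_{x_n}/\|\beta\|_{x_n}\to0$. This
forces $|x_n|\to\infty$, and
\[
i(F_{x_n},\gamma)\le e^{-|x_n|}\|\gamma\|_{x_n}
\le\|\beta\|_{x_0}\|\gamma\|_{x_n}/\|\beta\|_{x_n}\to0.
\]
So $\bx\to\alpha$ by Lemma \ref{lem:test}(2).
\end{remark}

\subsection{Automatic invertibility and rough homotheties}
Shackleton \cite[Theorem 1]{Sh} proved that every injective simplicial self-map
of $\X(S)$ is induced by a homeomorphism, provided that $S$ is not a torus with
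two holes. By the isomorphism $h_\varphi$ in the proof of Proposition
\ref{prop:isom}, such a self-map is an automorphism in the excluded case too.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) By Proposition \ref{prop:h} and Shackleton's theorem, $h_\omega$ is an
automorphism. Apply \eqref{eq:inv} and Theorem \ref{thm:A}.

(2) The difference $\gp{\omega(x)}{\omega(y)}-K\gp{x}{y}$ is bounded, so
$\omega\in\AC(\T)$. By (1), after composing with an isometry, we may assume that
$h_\omega=\mathrm{id}$. Then \eqref{eq:curves} shows that
$(K-1)\log i(\hat\alpha,\hat\beta)$ is bounded over all pairs of crossing
curves. Fix one such pair and put $\beta_n=T_\alpha^n(\beta)$. By
\eqref{eq:twist} and \eqref{eq:Min}, $i(\alpha,\beta_n)$ is a positive constant
while $\|\beta_n\|_{x_0}\to\infty$. Thus
$\log i(\hat\alpha,\hat\beta_n)\to-\infty$, and $K=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} A. Azemar, \emph{A qualitative description of the horoboundary of
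the Teichm\"uller metric}, Algebr. Geom. Topol. \textbf{24} (2024), 3919--3984.

\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after
Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{EK} C. Earle and I. Kra, \emph{On isometries between Teichm\"uller
spaces}, Duke Math. J. \textbf{41} (1974), 583--591.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991),
209--237.

\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and
foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{Iv1} N. Ivanov, \emph{Automorphisms of complexes of curves and of
Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

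\bibitem{Iv2} N. Ivanov, \emph{Isometries of Teichm\"uller spaces from the point
of view of Mostow rigidity}, in: Topology, ergodic theory, real algebraic
geometry, Amer. Math. Soc. Transl. Ser.~2, \textbf{202} (2001), 131--149.

\bibitem{Ke} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller
space}, Topology \textbf{19} (1980), 23--41.

\bibitem{Ko} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured
spheres and on punctured tori}, Topology Appl. \textbf{95} (1999), 85--111.

\bibitem{LST} X. Lou, W. Su and D. Tan, \emph{Optimal geodesics for boundary
points of the Gardiner--Masur compactification}, arXiv:2210.05198.

\bibitem{Lu} F. Luo, \emph{Automorphisms of the complex of curves}, Topology
\textbf{39} (2000), 283--298.

\bibitem{MiU} H. Miyachi, \emph{Unification of extremal length geometry on
Teichm\"uller space via intersection number}, Math. Z. \textbf{278} (2014),
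1065--1095; arXiv:1210.3431.

\bibitem{Mi} H. Miyachi, \emph{Geometry of the Gromov product: Geometry at
infinity of Teichm\"uller space}, J. Math. Soc. Japan \textbf{69} (2017),
995--1049. Section numbers refer to arXiv:1306.1424.

\bibitem{Sh} K. Shackleton, \emph{Combinatorial rigidity in curve complexes and
mapping class groups}, Pacific J. Math. \textbf{230} (2007), 217--232;
arXiv:math/0503199.

\bibitem{Wa} C. Walsh, \emph{The asymptotic geometry of the Teichm\"uller
metric}, Geom. Dedicata \textbf{200} (2019), 115--152; arXiv:1210.5565.

\end{thebibliography}

\end{document}
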